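\documentclass[12pt]{article}
\usepackage{mathrsfs}
\usepackage{amsmath,amsthm,amssymb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\pd}{pd}
\newcommand{\lra}{\longrightarrow}

\begin{document}
\title{Bongartz complements over $m$-replicated algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{120mm}
\small
{\bf Abstract}\ \ Let $A^{(m)}$ be the $m$-replicated algebra of a
finite dimensional hereditary algebra $A$. S.~Zhang proved that each
partial tilting $A^{(m)}$-module has a complement, and that it is
tilting exactly when it has as many non-isomorphic indecomposable
summands as $A^{(m)}$. We give a short proof of both statements by one
induction on the projective dimension, in which each step takes one
syzygy and one universal extension. The proof works over any field,
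and the complement it produces changes neither the projective
dimension nor the right perpendicular category. As an application, we
recover the connectedness of the tilting quiver from the known case of
projective dimension at most one.
\end{minipage}
\end{center}

\section{Introduction}

Let $\Lambda$ be a finite dimensional algebra over a field $k$. All
modules are finitely generated left modules, and they form the
category $\Lambda$-mod. For a module $M$ we write $\pd M$ for its
projective dimension (with $\pd 0=0$), $\add M$ for the class of
summands of finite direct sums of copies of $M$, and $\delta(M)$ for
the number of isomorphism classes of indecomposable modules in
$\add M$. We put
$$M^{\perp}=\{X\in\Lambda\mbox{-mod}\mid
\Ext^i_\Lambda(M,X)=0\ \mbox{for all}\ i\geq 1\}.$$

Consider the following conditions on a module $T$:\\
(1) $d=\pd T$ is finite;\\
(2) $T\in T^{\perp}$;\\
(3) there is an exact sequence
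$0\to\Lambda\to T^0\to\cdots\to T^d\to 0$ with all $T^j\in\add T$.

One calls $T$ partial tilting if (1) and (2) hold, and tilting if all
three hold. Both properties depend only on $\add T$. A complement to a
partial tilting module $M$ is a module $C$ which shares no
indecomposable summand with $M$ and for which $M\oplus C$ is tilting.

Bongartz [6] showed that a partial tilting module $M$ with
$\pd M\leq 1$ has a complement, and hence is tilting if
$\delta(M)=\delta(\Lambda)$. In higher projective dimension the first
statement fails by an example of Rickard and Schofield [16], and Chang
and Tang [8] have recently given a counterexample to the second.

Now let $A$ be hereditary and let $A^{(m)}$, $m\geq 1$, be its
$m$-replicated algebra. For algebraically closed $k$, Assem,
Br\"ustle, Schiffler and Todorov [4] proved both statements for
faithful partial tilting $A^{(m)}$-modules of projective dimension at
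most $m$, and Zhang [19] extended them to all partial tilting
$A^{(m)}$-modules. Our purpose is to give a simple proof of Zhang's
results, in the following form. The field $k$ is arbitrary.

{\bf Theorem 1.} {\it Let $M$ be a partial tilting $A^{(m)}$-module.
Then $M$ is tilting precisely when $\delta(M)=\delta(A^{(m)})$.}

{\bf Theorem 2.} {\it Every partial tilting $A^{(m)}$-module $M$ has a
complement $C$. It can be chosen so that $\pd C\leq\pd M$ and
$(M\oplus C)^{\perp}=M^{\perp}$.}

The proofs in [19] apply the completion theorem of [4] over a larger
algebra $A^{(t)}$. They return to $A^{(m)}$ by means of
contravariantly finite subcategories [5, 9] and the description of
complements to almost complete tilting modules in [13]. There is also
a related completion theorem for presilting objects in the derived
category of $A$, see [2, 10]. To apply it here, one would have to pass
through the repetitive algebra and then arrange that the complement is
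an $A^{(m)}$-module.

We use none of these results. The point is that, after summands of
projective dimension at most one are discarded, a syzygy of $M$ is
again partial tilting. By induction it has a tilting completion $U$,
and Bongartz's construction, started from $U$ instead of the regular
module, completes $M$. The proof of Theorem 2 needs only elementary
homological algebra. Theorem 1 then follows from the general fact that
all tilting modules have the same number of summands.

The separate ingredients have precedents. The universal extension is
Bongartz's idea, and its use relative to an object other than the
regular module is familiar in silting theory [1]. That syzygies over
the repetitive algebra preserve self-orthogonality is noted in
[14, Lemma 3.5]. Our Lemma 2.1 is known from [4], although we prove it
directly. What appears to be new is the induction which combines them.

Zhang also obtained the following application.

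{\bf Theorem 3.} {\it If $k$ is algebraically closed, then $A^{(m)}$
has a connected tilting quiver.}

For this theorem we quote the case of projective dimension at most one
from [18], as is done in [19]. We reprove only the reduction to that
case.

Section 2 contains two elementary lemmas. Theorems 1 and 2 are proved
in Section 3, and Theorem 3 is deduced in Section 4.

\section{Preliminaries}

From here on, $A$ is a finite dimensional hereditary $k$-algebra,
$D=\Hom_k(-,k)$, and
$$
\Lambda=A^{(m)}=\left[\begin{array}{cccc}
A_0&&&0\\
Q_1&A_1&&\\
&\ddots&\ddots&\\
0&&Q_m&A_m
\end{array}\right],\qquad A_i=A,\quad Q_i=DA.
$$
Matrices are multiplied using the bimodule structure of $DA$, and the
product of two off-diagonal entries is zero. Unless otherwise stated,
$\Hom$, $\Ext$ and $\pd$ are taken over $\Lambda$.

Let $e_i$ be the identity of $A_i$. For $1\leq i\leq m$, multiplication
$e_i\Lambda\times\Lambda e_{i-1}\to Q_i$ followed by evaluation at
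$1\in A$ is the pairing
$$(DA\oplus A)\times(A\oplus DA)\lra k,\qquad
((f,a),(b,g))\longmapsto f(b)+g(a).$$
It is non-degenerate, so $\Lambda e_{i-1}\cong D(e_i\Lambda)$ as left
$\Lambda$-modules. Hence $\Lambda(1-e_m)$ is projective-injective. The
remaining column is $\Lambda e_m=A_m$.

The first lemma is the only property of $A^{(m)}$ needed for Theorems 1
and 2. In [4] the corresponding statement on projective covers is
obtained through the derived category. We use instead a splitting
argument of the kind known for trivial extensions of hereditary
algebras, compare [17].

{\bf Lemma 2.1.} {\it Every $\Lambda$-module $X$ has a decomposition
$X=X'\oplus X''$ in which $\pd X'\leq 1$ and $X''$ is a quotient of a
projective-injective module.}

{\bf Proof.} Let $X''$ be the submodule generated by $(1-e_m)X$. It is
a quotient of a sum of copies of $\Lambda(1-e_m)$, and
$X''=(1-e_m)X\oplus Q_mX$ as a vector space. The $A_m$-module $Q_mX$
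is a quotient of a sum of copies of $DA$, so it is injective because
$A$ is hereditary. Hence $e_mX=X'\oplus Q_mX$ for some $A_m$-submodule
$X'$. As $\Lambda e_m=A_m$, the subspace $X'$ is a
$\Lambda$-submodule, and $X=X'\oplus X''$. For the same reason,
projective $A_m$-modules are projective over $\Lambda$, so
$\pd X'\leq 1$. \hfill$\Box$

The second lemma is the universal extension of [6], written so as to be
functorial.

{\bf Lemma 2.2.} {\it Suppose that $\Ext^1(M,M)=0$. Then there are
additive functors $E$ and $F$ from $\Lambda$-{\rm mod} to itself and an
exact sequence
$$0\lra X\lra EX\stackrel{\pi}{\lra}FX\lra 0,$$
natural in $X$, such that $FX\in\add M$ and $\Ext^1(M,EX)=0$.}

{\bf Proof.} Fix an exact sequence $0\to K\to P\to M\to 0$ with $P$
projective. Put $H=\Hom(K,X)$ and form the pushout along the
evaluation map $K\otimes_kH\to X$:
$$
\begin{array}{ccccccccc}
0&\lra&K\otimes_kH&\lra&P\otimes_kH&\lra&M\otimes_kH&\lra&0\\
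&&\downarrow&&\downarrow&&\|&&\\
0&\lra&X&\lra&EX&\lra&FX&\lra&0.
\end{array}
$$
The diagram is functorial and additive in $X$. For each $h\in H$, the
composite of $h$ with $X\to EX$ extends to $P$, by sending $p$ to the
image of $p\otimes h$. Since $\Ext^1(M,-)$ is the cokernel of
$\Hom(P,-)\to\Hom(K,-)$, the map $\Ext^1(M,X)\to\Ext^1(M,EX)$ is
therefore zero. It is also surjective, because $\Ext^1(M,FX)=0$.
\hfill$\Box$

\section{Completing partial tilting $A^{(m)}$-modules}

We first prove Theorem 2, and then obtain Theorem 1 by counting
summands.

{\bf Theorem 3.1.} {\it Let $M$ be a partial tilting $\Lambda$-module
with $\pd M=d$. Then $M$ is a direct summand of a tilting module $T$
with $\pd T=d$ and $T^{\perp}=M^{\perp}$.}

{\bf Proof.} We use induction on $d$. For $d=0$ take
$T=M\oplus\Lambda$. Let $d\geq 1$.

Step I. {\it Passing to a syzygy.} By Lemma 2.1 we have
$M=M'\oplus M''$ with $\pd M'\leq 1$, and an exact sequence
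$$0\lra N\lra I\lra M''\lra 0$$
with $I$ projective-injective. Let $i\geq 1$. Since $I$ is projective
and $\pd M'\leq 1$,
$$\Ext^i(N,-)\cong\Ext^{i+1}(M'',-)\cong\Ext^{i+1}(M,-).$$
In particular $\pd N=d-1$. Since $I$ is also injective,
$$\Ext^i(N,N)\cong\Ext^{i+1}(M,N)\cong\Ext^i(M,M'')=0.$$
So $N$ is partial tilting. By induction there is a tilting module $U$
with $\pd U=d-1$ and
$$U^{\perp}=N^{\perp}=\{X\mid\Ext^i(M,X)=0\ \mbox{for all}\ i\geq 2\}
\supseteq M^{\perp}.\eqno(*)$$

Step II. {\it Conditions {\rm(1)} and {\rm(2)}.} Let $E$ and $F$ be
the functors attached to $M$ by Lemma 2.2, and put $T=M\oplus EU$. We
use the exact sequence
$$0\lra U\lra EU\lra FU\lra 0,\qquad FU\in\add M.$$
It gives $\pd T=d$. Its end terms lie in $U^{\perp}$, hence so does
$EU$. By $(*)$ this says that $\Ext^i(M,EU)=0$ for $i\geq 2$, and
Lemma 2.2 supplies the case $i=1$. Thus $T\in M^{\perp}$. If
$X\in M^{\perp}$, then also $X\in U^{\perp}$ by $(*)$, and the sequence
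gives $X\in(EU)^{\perp}$. Therefore $T^{\perp}=M^{\perp}$, and in
particular $T\in T^{\perp}$.

Step III. {\it Condition {\rm(3)}.} As $U$ is tilting, there is a
complex $U^{\bullet}=(U^0\to\cdots\to U^{d-1})$ with terms in $\add U$
whose only cohomology is $\Lambda$, in degree $0$. Applying Lemma 2.2
termwise gives an exact sequence of complexes
$$0\lra U^{\bullet}\lra EU^{\bullet}\stackrel{\pi}{\lra}
FU^{\bullet}\lra 0.$$
Let $T^{\bullet}$ be the shifted mapping cone of $\pi$, that is,
$$T^j=EU^j\oplus FU^{j-1},\qquad
\partial(x,y)=(\partial x,\ \pi x-\partial y).$$
It lies in degrees $0,\ldots,d$, and its terms are in $\add T$ because
$E$ is additive. The map $u\mapsto(u,0)$ embeds $U^{\bullet}$ in
$T^{\bullet}$. The quotient is the shifted cone of the identity of
$FU^{\bullet}$, which is exact. So $T^{\bullet}$ and $U^{\bullet}$ have
the same cohomology, and we obtain an exact sequence
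$0\to\Lambda\to T^0\to\cdots\to T^d\to 0$. \hfill$\Box$

Theorem 2 follows: take for $C$ the sum of those indecomposable
summands of $T$ which are not in $\add M$.

We now use the standard fact that $\delta(T)=\delta(\Gamma)$ for every
tilting module $T$ over a finite dimensional algebra $\Gamma$
[15, Theorem 1.19].

{\bf Theorem 3.2.} {\it Let $M$ be a partial tilting $\Lambda$-module.
Then $M$ is tilting precisely when $\delta(M)=\delta(\Lambda)$.}

{\bf Proof.} Necessity is the fact just recalled. Suppose that
$\delta(M)=\delta(\Lambda)$, and take $T$ as in Theorem 3.1. Then
$\add M\subseteq\add T$ and $\delta(M)=\delta(T)$. Hence
$\add M=\add T$, and $M$ is tilting. \hfill$\Box$

{\bf Remark.} The same proofs apply to any finite dimensional algebra
over which each indecomposable module of projective dimension at least
two has an injective projective cover, since this is the content of
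Lemma 2.1.

\section{The tilting quiver of $A^{(m)}$}

In this section $k$ is algebraically closed. A module is basic if its
indecomposable summands occur with multiplicity one. The tilting quiver
[12] has the isomorphism classes of basic tilting modules as vertices.
It has an arrow $\overline T\oplus Y\to\overline T\oplus X$, for $X$
and $Y$ indecomposable, when there is an exact sequence
$0\to Y\to B\to X\to 0$ with $B\in\add\overline T$. We write
$\mathscr K_m$ for the full subquiver of the tilting quiver of
$A^{(m)}$ on the modules of projective dimension at most one.

The result we quote from [18] is that {\it $\mathscr K_1$ is
connected}. Under the correspondence of [3], this is the connectedness
of the tilting graph of the cluster category of $A$, proved in [7].

Note that $\add T$ contains every projective-injective module when $T$
is tilting. Indeed, by (3) such a module embeds in a module of
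$\add T$, and the embedding splits. The next proof uses the usual
exchange construction, see [11], which we verify for completeness.

{\bf Proposition 4.1.} {\it Let $\overline T\oplus X$ be a basic
tilting $\Lambda$-module with $X$ indecomposable. Then the tilting
quiver has a path, possibly trivial, from some $\overline T\oplus Z$
with $\pd Z\leq 1$ to $\overline T\oplus X$.}

{\bf Proof.} Suppose that $\pd X\geq 2$. By Lemma 2.1, $X$ is a
quotient of a projective-injective module, and this module lies in
$\add\overline T$. So the minimal right $\add\overline T$-approximation
$f$ of $X$ gives a non-split exact sequence
$$0\lra Y\lra B\stackrel{f}{\lra}X\lra 0.$$
For $i\geq 1$, the approximation property and the long exact sequences
give $\Ext^i(\overline T,Y)=0=\Ext^i(Y,\overline T)$, and then
$\Ext^i(Y,Y)\cong\Ext^{i+1}(X,Y)\cong\Ext^i(X,X)=0$. Also $\pd Y$ is
finite, so $\overline T\oplus Y$ is partial tilting.

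Since $\Ext^1(X,B)=0$, an endomorphism $u$ of $Y$ extends to an
endomorphism $v$ of $B$, which induces an endomorphism $w$ of $X$. If
$w$ is invertible, then so is $v$, because $f$ and $wf=fv$ are both
minimal right approximations; hence so is $u$. One of $w$ and $1-w$ is
invertible, so one of $u$ and $1-u$ is. Thus $Y$ is indecomposable. It
is not in $\add\overline T$, as $\Ext^1(X,Y)\neq 0$. By Theorem 3.2,
$\overline T\oplus Y$ is tilting, and we have an arrow
$\overline T\oplus Y\to\overline T\oplus X$.

Put $X_0=X$ and $X_1=Y$. As long as $\pd X_j\geq 2$, the construction
gives a further arrow and an exact sequence
$0\to X_{j+1}\to B_j\to X_j\to 0$ with $B_j\in\add\overline T$. Since
all $B_j$ lie in $X^{\perp}$, we have
$\Ext^j(X,X_j)\cong\Ext^1(X,X_1)\neq 0$ for $j\geq 1$. Hence the
process stops after at most $\pd X$ steps. \hfill$\Box$

{\bf Theorem 4.2.} {\it The algebra $\Lambda=A^{(m)}$ has a connected
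tilting quiver.}

{\bf Proof.} Applying Proposition 4.1 to each summand in turn, we join
any vertex to a vertex of $\mathscr K_m$. It remains to compare
$\mathscr K_m$ with $\mathscr K_1$.

Identify the $A^{(1)}$-modules with the $\Lambda$-modules annihilated
by $e=1-e_{m-1}-e_m$. Projective $A^{(1)}$-modules remain projective,
so $\Ext$ and $\pd$ are unchanged. Let $R$ be the basic
projective-injective module with $\add R=\add\Lambda e$. No nonzero
summand of $R$ is an $A^{(1)}$-module, and
$\delta(\Lambda)=\delta(A^{(1)})+\delta(R)$.

Let $0\to P'\to P\to X\to 0$ be a minimal projective resolution. Then
$P'$ has no nonzero injective summand, so $P'\in\add\Lambda e_m$. As
$e_mR=0$, we get $\Hom(P',R)=0$. Hence $X$ is the direct sum of an
$A^{(1)}$-module and a module in $\add R$. Every tilting
$\Lambda$-module has $R$ as a summand, so by Theorem 3.2 the map
$T\mapsto T\oplus R$ is a bijection from the vertices of
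$\mathscr K_1$ to those of $\mathscr K_m$. It takes arrows to arrows,
and therefore $\mathscr K_m$ is connected. \hfill$\Box$

\section*{References}

\begin{description}

\item{[1]}\ T.~Aihara, Tilting-connected symmetric algebras.
{\it Algebr. Represent. Theory}, 16(2013), 873--894.

\item{[2]}\ L.~Angeleri H\"ugel, D.~Pauksztello, J.~Vit\'oria, Fishing
for complements. arXiv:2402.13356, 2024.

\item{[3]}\ I.~Assem, T.~Br\"ustle, R.~Schiffler, G.~Todorov, Cluster
categories and duplicated algebras. {\it J. Algebra}, 305(2006),
548--561.

\item{[4]}\ I.~Assem, T.~Br\"ustle, R.~Schiffler, G.~Todorov,
$m$-cluster categories and $m$-replicated algebras. {\it J. Pure Appl.
Algebra}, 212(2008), 884--901.

\item{[5]}\ M.~Auslander, I.~Reiten, Applications of contravariantly
finite subcategories. {\it Adv. Math.}, 86(1991), 111--152.

\item{[6]}\ K.~Bongartz, Tilted algebras. {\it Lecture Notes in Math.
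903.} Springer-Verlag, 1981, 26--38.

\item{[7]}\ A.~Buan, B.~Marsh, M.~Reineke, I.~Reiten, G.~Todorov,
Tilting theory and cluster combinatorics. {\it Adv. Math.}, 204(2006),
572--618.

\item{[8]}\ W.~Chang, Q.~Tang, Tilting completion and full-rank
self-orthogonal modules. Preprint, arXiv:2608.20722, 2026.

\item{[9]}\ F.~Coelho, D.~Happel, L.~Unger, Complements to partial
tilting modules. {\it J. Algebra}, 170(1994), 184--205.

\item{[10]}\ W.~Dai, C.~Fu, A reduction approach to silting objects for
derived categories of hereditary categories. arXiv:2011.10728, 2020.

\item{[11]}\ D.~Happel, L.~Unger, Complements and the generalized
Nakayama conjecture. {\it CMS Conf. Proc.}, 24(1998), 293--310.

\item{[12]}\ D.~Happel, L.~Unger, On the quiver of tilting modules.
{\it J. Algebra}, 284(2005), 857--868.

\item{[13]}\ X.~Lei, H.~Lv, S.~Zhang, Complements to the almost
complete tilting $A^{(m)}$-modules. {\it Comm. Algebra}, 37(2009),
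1719--1728.

\item{[14]}\ H.~Lv, S.~Zhang, Tilting mutation for $m$-replicated
algebras. arXiv:0903.0958, 2009.

\item{[15]}\ Y.~Miyashita, Tilting modules of finite projective
dimension. {\it Math. Z.}, 193(1986), 113--146.

\item{[16]}\ J.~Rickard, A.~Schofield, Cocovers and tilting modules.
{\it Math. Proc. Cambridge Philos. Soc.}, 106(1989), 1--5.

\item{[17]}\ H.~Tachikawa, Representations of trivial extensions of
hereditary algebras. {\it Lecture Notes in Math. 832.}
Springer-Verlag, 1980, 579--599.

\item{[18]}\ S.~Zhang, Tilting mutation and duplicated algebras.
{\it Comm. Algebra}, 37(2009), 3516--3524.

\item{[19]}\ S.~Zhang, Partial tilting modules over $m$-replicated
algebras. arXiv:0810.5190, 2008.

\end{description}

\end{document}
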